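\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sot}{\,\sigma\text{-sot}}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\newtheorem{pro}[fed]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[fed]{Example}

\begin{document}

\title{A Schur-Horn theorem for subfactors of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N\subset\M$ be an extremal (for instance, irreducible) inclusion of II$_1$ factors with finite Jones index $k$. We prove that
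\[
\overline{E_\N(\U_\M(b))}^{\sot}=\{a\in\N^{sa}:\ \lambda_a\prec_k\lambda_b\},\qquad b\in\M^{sa},
\]
where $\prec_k$ is a convex relation between spectral scales that depends only on the number $k$. When $k$ is an integer, it is given by the Horn inequalities for an average of $k$ copies of $b$. When $k$ is the squared norm of a finite bipartite graph, it is given by Horn inequalities at the vertices of the graph. The relation varies continuously with $k$ and tends to majorization as $k\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Schur \cite{Schur} and Horn \cite{Horn}, the diagonals of the unitary conjugates of a selfadjoint matrix are the vectors majorized by its list of eigenvalues. Arveson and Kadison \cite{AK} asked for the same statement in a II$_1$ factor $\M$, with the diagonal replaced by the conditional expectation onto a masa $\cA$. Argerami and Massey \cite{AM} proved that
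\begin{equation}\label{eq:AM}
\overline{E_\cA(\U_\M(b))}^{\sot}=\{a\in\cA^{sa}:\ a\prec b\},\qquad b\in\M^{sa},
\end{equation}
where $\U_\M(b)$ is the unitary orbit of $b$. Ravichandran \cite{Rav} later obtained the exact form conjectured in \cite{AK}. Commuting tuples are treated in \cite{MR}, and Bisch and C\'aceres \cite{BC} have recently studied the case of projections for subfactors of infinite index.

For a subfactor $\N\subset\M$ of finite index $k$, majorization is still necessary but no longer sufficient. One obstruction is the Pimsner-Popa inequality $E_\N(b)\ge k^{-1}b$ for $b\ge0$ \cite{PP}. Popa \cite{Po89} found many others by asking which scalars are expectations of projections. He determined these scalars for $k<4$, and showed that their set has infinitely many gaps for $k\geq4$. For $\N\subset M_m(\N)$ the expectation is a partial trace, whose effect on the eigenvalues of matrices was described by Daftuar and Hayden \cite{DH} through Schubert calculus.

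If $\N$ is the fixed point algebra of an outer action of a group of order $k$, then $E_\N(b)$ is an average of $k$ operators distributed like $b$. So it is subject to the Horn inequalities for eigenvalues of sums. These were shown to be complete for matrices by Klyachko \cite{Kly} and Knutson and Tao \cite{KT}, and were carried to II$_1$ factors in \cite{BL,BCDLT}. A general subfactor has no such averaging formula, and its index need not be an integer. One might expect the answer to involve the standard invariant, or even finer data of the inclusion.

We show that for extremal subfactors it involves only the index. More precisely, the $\|\cdot\|_1$-distance from $a\in\N^{sa}$ to $E_\N(\U_\M(b))$ is a function of $k$ and of the spectral scales of $a$ and $b$ (Theorem \ref{main}). This gives the analogue of \eqref{eq:AM}, with a relation $\prec_k$ in place of majorization. In particular, the index determines which scalars can be approximated by expectations of projections.

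We then identify $\prec_k$. For \emph{every} extremal subfactor of integer index $k$, it is Horn's problem with $k$ summands of equal distribution (Corollary \ref{integer}). For a finite bipartite graph $\Gamma$ with $\|\Gamma\|^2=k$, it is a system of Horn problems, one at each vertex (Theorem \ref{graph}). This covers all indices $k\le4$, the indices of all finite depth subfactors and, by continuity, all $k\ge2+\sqrt5$. For the remaining indices, which lie in $(4,2+\sqrt5)$, our description of $\prec_k$ is the limit formula \eqref{eq:limit}.

The proof rotates $b$ into free position by means of Popa's theorem \cite{Po14}. All moments of the rotated pair, including those with nested expectations, are then determined by the Temperley-Lieb relations, a phenomenon familiar from \cite{Po93,GJS}. Starting from this pair we run a descent for a Kempf-Ness function \cite{KN,Kly}, in the style of operator scaling \cite{Gur,Fra}. The main step is to show that the free starting point is as good as any other. For this we bound the Kempf-Ness function along an analytic disc, using Arveson's factorization theorem \cite{Arv} in the spirit of Kiselman's minimum principle \cite{Kis}.

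\section{Preliminaries}

Every von Neumann algebra below comes with a faithful normal tracial state $\tau$, and inclusions are unital and trace preserving. Given $\N\subset\M$ we write $E=E_\N$ for the trace preserving conditional expectation. It is contractive for the norm $\|x\|_1=\tau(|x|)$, which induces the $\sigma$-strong topology on bounded sets. We write $\cR$ for the hyperfinite II$_1$ factor and $\omega$ for a free ultrafilter on $\mathbb N$. Integrals over $\TT$ are taken with respect to normalized Haar measure.

\subsection{Spectral scales and Horn sums}

A \emph{scale} is a bounded, non-increasing, right-continuous function on $[0,1)$. The spectral scale $\lambda_a$ of a selfadjoint $a$ is the scale with the same distribution as $a$. It satisfies $\|\lambda_a-\lambda_b\|_1\le\|a-b\|_1$ \cite{Petz}. Majorization $\alpha\prec\beta$ means that $\int_0^t\alpha\le\int_0^t\beta$ for all $t$, with equality at $t=1$.

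In a II$_1$ factor, $a=\int_0^1\lambda_a(t)\,de(t)$ for a spectral resolution with $\tau(e(t))=t$ \cite{AM}. The closure of the unitary orbit of $a$ consists of the selfadjoint elements with scale $\lambda_a$ \cite{Kam}. Hence, in an ultrapower of a II$_1$ factor, selfadjoint elements with the same scale are unitarily equivalent.

Let $\xi^{(n)}\in\mathbb R^n$ list the averages of a scale $\xi$ over the intervals $[\frac{j-1}n,\frac jn)$. We call $\gamma$ a \emph{Horn sum} of $\xi_1,\dots,\xi_d$ if, for every $n$, there are selfadjoint $n\times n$ matrices with eigenvalues $\xi_1^{(n)},\dots,\xi_d^{(n)}$ whose sum has eigenvalues $\gamma^{(n)}$. By \cite{Kly,KT} this is an explicit system of linear inequalities; see \cite{Ful}.

\begin{teo}[\cite{BL}]\label{BL}
The scale $\gamma$ is a Horn sum of $\xi_1,\dots,\xi_d$ if and only if there are selfadjoint $x_i\in\cR^\omega$ with $\lambda_{x_i}=\xi_i$ and $\lambda_{x_1+\dots+x_d}=\gamma$.
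\end{teo}

The case $d=2$ is the one in \cite{BL}. In general, one implication follows by applying it to the partial sums, and the other by taking an ultraproduct of matrices.

\subsection{Extremal inclusions}

In order to compare subfactors with graphs we allow finite dimensional centers. Let $\cJ=\{4\cos^2(\pi/n):n\ge3\}\cup[4,\infty)$ be the set of Jones indices.

\begin{fed}\label{kinc}
Let $k\in\cJ$. An inclusion $\N\subset\M$ of finite direct sums of II$_1$ factors is a \emph{$k$-inclusion} if there are a tower $\M=\M_0\subset\M_1\subset\cdots$ and projections $e_j\in\M_j$, $j\ge1$, such that:
\begin{enumerate}
\item $e_1$ commutes with $\N$, $e_1ye_1=E(y)e_1$ for $y\in\M$, and $e_j$ commutes with $\M$ for $j\ge2$;
\item $e_ie_je_i=k^{-1}e_i$ if $|i-j|=1$, and $e_ie_j=e_je_i$ if $|i-j|\ge2$;
\item $\tau(xe_{j+1})=k^{-1}\tau(x)$ for $x\in\M_j$;
\item each $\M'\cap\M_j$ is finite dimensional;
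\item $E_{\M'\cap\M_1}(e_1)=k^{-1}1$.
\end{enumerate}
\end{fed}

The Jones tower of any subfactor of index $k$ satisfies (1)--(4) \cite{Jon}. The subfactor is called \emph{extremal} when (5) holds, which is automatic if $\N'\cap\M=\CC$. Every $k\in\cJ$ is the index of an irreducible subfactor \cite{Jon,Po93}.

Let now $\Gamma$ be a finite connected bipartite graph with at least one edge, and with vertex classes $V$ and $W$. Multiple edges are allowed. An edge $f$ has ends $v(f)\in V$ and $w(f)\in W$. Put $k=\|\Gamma\|^2$, which belongs to $\cJ$ \cite{GHJ}. The Perron-Frobenius theorem gives weights $m_x\in(0,1]$, $x\in V\cup W$, such that
\begin{equation}\label{eq:PF}
m_w=\sum_{f\ni w}m_{v(f)},\qquad k\,m_v=\sum_{f\ni v}m_{w(f)}\qquad(w\in W,\ v\in V).
\end{equation}

\begin{pro}\label{graphinc}
There is a $k$-inclusion $\N=\bigoplus_{v}\N_v\subset\M=\bigoplus_w\M_w$, with all summands isomorphic to $\cR$, of the following form. The unit of $\M_w$ is a sum of orthogonal projections $z_f$, $f\ni w$, of normalized trace $m_{v(f)}/m_w$. Each corner $z_f\M z_f$ is identified with $\N_{v(f)}$, and
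\begin{equation}\label{eq:Egraph}
E(y)_v=\frac1{k\,m_v}\sum_{f\ni v}m_{w(f)}\,z_fyz_f,\qquad y\in\M .
\end{equation}
\end{pro}

\begin{proof}
We use the path model of \cite[Chapter 2]{GHJ}. Let $A=\CC^V$ and $B=\bigoplus_wB_w$, where $B_w$ has matrix units $\varepsilon_{f,f'}$ indexed by the edges at $w$. Give the minimal projections of $B_w$ weight $m_w$. By \eqref{eq:PF}, this is a multiple of the Markov trace for $A\subset B$. So the Jones tower $B\subset B_1\subset\cdots$ satisfies (1)--(4).

Choose projections $P_v\in\cR$ of trace $m_v$ and let $P=(P_v)_v\in A\otimes\cR$. Put $\N=P(A\otimes\cR)P$, $\M=P(B\otimes\cR)P$ and $\M_j=P(B_j\otimes\cR)P$. As $P$ commutes with every $e_j$, conditions (1)--(4) hold for the projections $e_jP$, and $\M'\cap\M_j=(B'\cap B_j)P$. Formula \eqref{eq:Egraph} holds with $z_f=\varepsilon_{f,f}\otimes P_{v(f)}$.

It remains to check (5). The matrix units of $B_1$ are indexed by pairs of paths of length two that start in $V$ and have a common end. A path ending at $v$ has weight $m_v$, and
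\[
e_1=\sum_v\sum_{f,f'\ni v}\frac{\sqrt{m_{w(f)}m_{w(f')}}}{k\,m_v}\ \varepsilon_{(f,f),(f',f')}.
\]
The algebra $B'\cap B_1$ is spanned by the elements $c=\sum_{f\ni w}\varepsilon_{(f,f'),(f,f'')}$, where $f'$ and $f''$ join the same vertices $w$ and $v$. If $f'\ne f''$, both $cP$ and $ce_1P$ have trace zero. If $f'=f''$, their unnormalized traces are $m_v\sum_{f\ni w}m_{v(f)}=m_vm_w$ and $\frac{m_w}{km_v}m_v^2=k^{-1}m_vm_w$. This proves (5).
\end{proof}

We shall use the following special case of \cite[Theorem 0.1]{Po14}.

\begin{teo}[Popa]\label{popa}
Let $\cP_n$ be II$_1$ factors containing a common diffuse von Neumann subalgebra $\M$, with each $\M'\cap\cP_n$ finite dimensional. Let $\cB$ be the commutant of $\M^\omega$ in $\prod_\omega\cP_n$, and let $X$ be a separable subspace of $\ker E_\cB$. Then there is a unitary $u\in\M^\omega$ such that
\[
E_\cB(x_0\,u^{\pm1}x_1\,u^{\pm1}\cdots u^{\pm1}x_n)=0
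\]
for all $n\geq1$, all signs, $x_1,\dots,x_{n-1}\in X$ and $x_0,x_n\in X\cup\{1\}$.
\end{teo}

\subsection{The distance function}

A selfadjoint element of a finite direct sum of II$_1$ factors is \emph{homogeneous} if all its components have the same scale. For an inclusion $\N\subset\M$ of such algebras, define
\[
D_{\N\subset\M}(\alpha,\beta)=\inf\|E(b)-a\|_1,
\]
where $a\in\N$ and $b\in\M$ range over the homogeneous elements with scales $\alpha$ and $\beta$.

\begin{lem}\label{dist}
Write $D=D_{\N\subset\M}$.
\begin{enumerate}
\item $|D(\alpha,\beta)-D(\alpha',\beta')|\le\|\alpha-\alpha'\|_1+\|\beta-\beta'\|_1$.
\item $D_{\N^\omega\subset\M^\omega}=D$, and in the ultrapower the infimum is attained.
\item If $\N$ and $\M$ are factors, then $D(\lambda_a,\lambda_b)=\inf_{u}\|E(ubu^*)-a\|_1$ for all $a\in\N^{sa}$, $b\in\M^{sa}$, where $u$ runs over the unitaries of $\M$.
\end{enumerate}
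\end{lem}

\begin{proof}
For (1), integrate $\alpha'$ and $\beta'$ against the spectral resolutions of $a$ and $b$ in each summand. For (2), a homogeneous element of an ultrapower is a unitary conjugate of a constant one, and unitaries lift to sequences of unitaries. Conversely, a minimizing sequence defines a pair in the ultrapower. Statement (3) follows from the description of closed unitary orbits, because $E$ is an $\N$-bimodule map.
\end{proof}

By (1) it suffices to consider \emph{$r$-step} scales, that is, scales with constant values $\alpha_j$, $\beta_j$ on $[\frac{j-1}r,\frac jr)$. An \emph{$r$-flag} is a chain of projections $q=(q_1\le\dots\le q_r=1)$ in which $q_j$ has center-valued trace $j/r$. Put $\alpha_0=\beta_{r+1}=0$ and
\[
c_j=\alpha_{r-j}-\alpha_{r-j+1},\qquad d_j=\beta_j-\beta_{j+1}\qquad(1\le j\le r).
\]
These numbers are linear in $(\alpha,\beta)$, and nonnegative for $j<r$. The homogeneous elements with scales $\alpha$ and $\beta$ are $a=-\sum c_jp_j$ and $b=\sum d_jq_j$, for $r$-flags $p$ in $\N$ and $q$ in $\M$. Therefore
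\begin{equation}\label{eq:s}
D_{\N\subset\M}(\alpha,\beta)=\inf_{p,q}\|s(p,q)\|_1,\qquad s(p,q)=\sum_jc_jp_j+\sum_jd_jE(q_j).
\end{equation}

\subsection{Determinants}

Let $q\in\M$ be a projection. A \emph{frame over $q$} is an element $X\in\M q$ such that $X^*X$ is invertible in $q\M q$. Its range projection is $[X]=X(X^*X+1-q)^{-1}X^*$. For a frame $X$ and a positive invertible $h\in\M$, put
\[
L(X)=\tau\big(\log(X^*X+1-q)\big),\qquad \ell_q(h)=\tau\big(\log(qhq+1-q)\big).
\]
Approximating the logarithm by polynomials shows that $\ell_q(h)$ is uniformly $\|\cdot\|_1$-continuous in $(q,h)$ on each set $\{e^{-R}\le h\le e^R\}$.

\begin{lem}\label{det}
\begin{enumerate}
\item If $g$ is invertible, then $L(gX)=\ell_{[X]}(g^*g)+L(X)$. In particular, $\ell_q(g^*hg)=\ell_{[gq]}(h)+\ell_q(g^*g)$.
\item If $y$ is selfadjoint, then $\ell_q(e^y)\ge\tau(qy)$, with equality for $q=1$. If moreover $\|y\|\le1$, then $\ell_q(e^y)\le\tau(qy)+\|y\|^2$.
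\item If $Z(z)$ is a holomorphic family of frames over $q$, then $L(Z(z))$ is subharmonic. It is harmonic if $q=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X=v|X|$ be the polar decomposition. Apply the multiplicativity of the Fuglede-Kadison determinant \cite{FK} of $q\M q$ to $X^*g^*gX=|X|\,(v^*g^*gv)\,|X|$.

(2) The lower bound is Jensen's inequality for the operator concave function $\log$. For the upper bound, use $\log t\le t-1$, and then $e^t-1\le t+t^2$ on $[-1,1]$.

(3) With inverses taken in $q\M q$, we have $\partial L(Z)=\tau((Z^*Z)^{-1}Z^*Z')$. Differentiating again,
\[
\bar\partial\partial L(Z)=\tau\big((Z^*Z)^{-1}Z'^*(1-[Z])Z'\big)\ge0 .
\]
If $q=1$, then $[Z]=1$ because $\M$ is finite.
\end{proof}

\section{A Schur-Horn theorem for extremal subfactors}

Fix $r$. We consider rules $F$ that assign an element $F(p,q)\in\M$ to each pair of $r$-flags $p$ in $\N$ and $q$ in $\M$, in each inclusion $\N\subset\M$ of finite direct sums of II$_1$ factors.

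\begin{fed}
An \emph{$E$-polynomial} is a rule built from the $p_j$ and $q_j$ by linear combinations, products and applications of $E$. An \emph{$E$-function} is a limit of $E$-polynomials in operator norm, uniformly over all inclusions and flags.
\end{fed}

The $E$-functions are bounded. They are closed under sums, products, adjoints and $E$. They are also closed under $F\mapsto\phi(F)$, if $F$ is selfadjoint with spectrum in a fixed compact set on which $\phi$ is continuous.

\begin{lem}\label{free}
For each $E$-function $F$ there is a continuous function $k\mapsto\langle F\rangle_k$ on $\cJ$ with the following property. Given a $k$-inclusion $\N\subset\M$ and $r$-flags $p$ in $\N$ and $q$ in $\M$, there is a unitary $u\in\M^\omega$ such that:
\begin{enumerate}
\item in $\N^\omega\subset\M^\omega$ we have $\tau\big(F(p,\,tuqu^*t^*)\big)=\langle F\rangle_k$ for every $F$ and every unitary $t$ in the span of $q_1,\dots,q_r$;
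\item $q_j$ and $uq_ju^*$ are free, for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cP_n$ be the free product $\M_n*\cR$. It is a II$_1$ factor, and $\M'\cap\cP_n=\M'\cap\M_n$ because $\M$ is diffuse \cite{Po83}. Define $\cB$ as in Theorem \ref{popa}. Let $X$ be the kernel of $E_\cB$ in the $*$-algebra generated by the $p_j$, $q_j$ and $e_i$, and let $u$ be given by that theorem.

We begin by computing $E_\cB$. It is invariant under conjugation by unitaries of $\M$. Averaging over these unitaries gives $E_\cB(q_j)=j/r$, which proves (2). By Definition \ref{kinc}(5), it also gives $E_\cB(e_1)=k^{-1}$. If $z$ is a word in the $e_i$, then $z$ commutes with $\N$, so averaging over the unitaries of $\N$ gives $E_\cB(p_jz)=\frac jrE_\cB(z)$.

By \cite[Lemma 4.1.2]{Jon}, the relations in Definition \ref{kinc}(2) reduce $z$ to a power of $k$ times $z'$ or $z'e_1z''$, where $z',z''$ are words in $e_2,e_3,\dots$. The latter words lie in $\cB$. So $E_\cB(z)$ is a power of $k$ times a word in $e_2,e_3,\dots$. Similarly, Definition \ref{kinc}(3) shows that $\tau(z)$ is a power of $k$. These formulas do not depend on the inclusion.

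Put $\tilde q_j=tuq_ju^*t^*$. We claim that the trace of any word in the $p_j$, $\tilde q_j$ and $e_i$ is a Laurent polynomial in $k$ determined by the word. Consider a product $x_0y_1x_1\cdots y_nx_n$, with the $x_i$ in the span of the elements $p_jz$ and the $y_i$ in the span of the $\tilde q_j$. We use induction on $n$; the case $n=0$ was just treated. Write
\[
y_i=y_i^\circ+\tau(y_i),\qquad x_i=x_i^\circ+E_\cB(x_i)\quad(0<i<n),
\]
and expand. A term containing some $\tau(y_i)$ is a shorter product of the same kind. So is a term containing some $E_\cB(x_i)$, since this factor is a polynomial in $e_2,e_3,\dots$ and commutes with $\M^\omega$.

The only other term is $x_0y_1^\circ x_1^\circ\cdots y_n^\circ x_n$. Conjugate it by $t^*$. Then each $y_i^\circ$ becomes an element of $uXu^*$, each $x_i^\circ$ becomes an element of $X$, and $x_0,x_n$ become elements of $X+\cB$. By Theorem \ref{popa} this term has trace zero, and the claim follows.

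Next we remove the expectations. For $x\in\M_j^\omega$ and $y\in\M^\omega$,
\begin{equation}\label{eq:remove}
\tau(xE(y))=k^{j+1}\,\tau(x\,e_{j+1}\cdots e_1\,y\,e_1\cdots e_{j+1}),
\end{equation}
because $e_{j+1}\cdots e_1ye_1\cdots e_{j+1}=k^{-j}E(y)e_{j+1}$. Take a monomial in which $E$ occurs, and move an outermost factor $E(y)$ to the end by traciality. Then \eqref{eq:remove} lowers the number of occurrences of $E$ by one, at the price of introducing some letters $e_i$. After finitely many steps we reach a word covered by the claim.

Thus (1) holds for $E$-polynomials, with $\langle F\rangle_k$ a Laurent polynomial in $k$. Since a $k$-inclusion exists for every $k\in\cJ$, we have $|\langle F\rangle_k|\le\sup\|F(p,q)\|$. The general case follows by taking uniform limits.
\end{proof}

Let $q$ and $q'$ be free projections, both of trace $\theta\in(0,1)$. The distribution of $qq'q$ in the corner of $q$ has no atom at $0$, and its density is $O(x^{-1/2})$ near $0$ \cite[Example 3.6.7]{VDN}. Hence
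\[
\kappa(\theta)=-\tau\big(\log(qq'q+1-q)\big)<\infty .
\]

\begin{lem}\label{disc}
Let $\N\subset\M$ be any inclusion, and let $h:\TT\to\N$ be a trigonometric polynomial with $e^{-R}\le h(z)\le e^R$. There is $h_0\in\N$, with $e^{-R}\le h_0\le e^R$, such that:
\begin{enumerate}
\item $\int_\TT\ell_p(h(z))\,dz\ge\ell_p(h_0)$ for every projection $p\in\M$, with equality for $p=1$.
\item Let $0=q_0<q_1<\dots<q_r=1$ be projections in $\M$, and put $t_z=\sum_iz^i(q_i-q_{i-1})$. If $0<j<r$ and $q'\in\M$ is a projection free from $q_j$ and of the same trace, then
\[
\int_\TT\ell_{t_zq't_z^*}(h(z))\,dz\ \ge\ \ell_{q_j}(h_0)-\kappa(\tau(q_j)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Apply Arveson's factorization theorem \cite[Theorem 4.2.1]{Arv} to the subdiagonal algebra $H^\infty(\TT)\bar\otimes\N$. It gives $h=g^*g$, with $g$ and $g^{-1}$ in that algebra. The identity $g=(g^{-1})^*h$ shows that $g$ is a polynomial. By the maximum principle, $\|g(z)^{\pm1}\|\le e^{R/2}$ on the closed disc. Put $h_0=g(0)^*g(0)$.

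Suppose that $X(z)$ is a polynomial whose values on the closed disc are frames over a projection $q$, and that $X(0)=q$. Parts (1) and (3) of Lemma \ref{det} give
\begin{equation}\label{eq:mean}
\int_\TT\ell_{[X(z)]}(h(z))\,dz=\int_\TT\big(L(gX)-L(X)\big)\,dz\ \ge\ \ell_q(h_0)-\int_\TT L(X(z))\,dz .
\end{equation}
A constant $X$ gives the inequality in (1). Equality for $p=1$ holds because $L(g(z))$ is harmonic.

For (2), write $q=q_j$. If $T\in(1-q)\M q$, then $t_zTt_z^{-1}$ involves only positive powers of $z$. So \eqref{eq:mean} applies to $X(z)=q+t_zTt_z^{-1}$. On the circle $X(z)=t_z(q+T)t_z^*$, and therefore
\begin{equation}\label{eq:graphT}
\int_\TT\ell_{t_z[q+T]t_z^*}(h(z))\,dz\ \ge\ \ell_q(h_0)-L(q+T).
\end{equation}
Let $d=qq'q$, and let $f_n$ be its spectral projection for $[1/n,1]$, so that $f_n\uparrow q$. Put $T_n=(1-q)q'd^{-1}f_n$. Then $T_n^*T_n=(d^{-1}-1)f_n$, whence
\[
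L(q+T_n)=-\tau(f_n\log d)\le\kappa(\tau(q)).
\]
Also $(q+T_n)f_n=q'd^{-1}f_n$. Thus $[q+T_n]$ and $q'$, both of trace $\tau(q)$, dominate the projection $[q'f_n]$, of trace $\tau(f_n)$. It follows that $\|[q+T_n]-q'\|_1\to0$. Taking $T=T_n$ in \eqref{eq:graphT} and letting $n\to\infty$ proves (2).
\end{proof}

Fix $r$-step scales $\alpha,\beta$, with $c_j$, $d_j$ and $s(p,q)$ as in \eqref{eq:s}. The Kempf-Ness function of a pair of flags is
\[
\Phi_{p,q}(h)=\sum_jc_j\,\ell_{p_j}(h)+\sum_jd_j\,\ell_{q_j}(h),\qquad h\in\N\ \text{positive and invertible}.
\]
For $y\in\N$ we have $\tau(q_jy)=\tau(E(q_j)y)$. So, with $K=\sum_{j<r}(c_j+d_j)$, Lemma \ref{det}(2) gives
\begin{equation}\label{eq:taylor}
\tau(s(p,q)\,y)\ \le\ \Phi_{p,q}(e^y)\ \le\ \tau(s(p,q)\,y)+K\|y\|^2 .
\end{equation}
The first inequality holds for all $y\in\N^{sa}$, and the second when $\|y\|\le1$.

Let $H$ be an $E$-function with values in $\N$ and with $e^{-R}\le H\le e^R$. Then $\Phi_{p,q}(H(p,q))$ is the trace of an $E$-function. We denote by $\Phi_k(H)$ the number that Lemma \ref{free} attaches to it.

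\begin{pro}\label{lower}
Let $C=\sum_{j<r}d_j\,\kappa(j/r)$. For every $H$ as above and every $k$-inclusion $\N\subset\M$,
\[
\Phi_k(H)\ \ge\ -R\,D_{\N\subset\M}(\alpha,\beta)-C .
\]
\end{pro}

\begin{proof}
Let $p$ and $q$ be $r$-flags in $\N$ and $\M$. Take $u$ from Lemma \ref{free} and $t_z$ from Lemma \ref{disc}. For $z\in\TT$ put $q^z=t_zuqu^*t_z^*$ and $h(z)=H(p,q^z)\in\N^\omega$. By Lemma \ref{free}(1),
\[
\Phi_{p,q^z}(h(z))=\Phi_k(H)\qquad\text{for every }z\in\TT.
\]
The function $h$ is norm continuous. Its Fej\'er means $h_n$ converge uniformly to $h$ and satisfy $e^{-R}\le h_n\le e^R$.

Apply Lemma \ref{disc} to $h_n$ in $\N^\omega\subset\M^\omega$, and call the resulting element $h_{n,0}$. We use part (1) of that lemma for the $p_j$ and for $q_r=1$, and part (2) with $q'=uq_ju^*$ for $j<r$. The coefficients $c_r$ and $d_r$ may be negative, but they multiply equalities. Together with \eqref{eq:taylor}, this gives
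\[
\int_\TT\Phi_{p,q^z}(h_n(z))\,dz\ \ge\ \Phi_{p,q}(h_{n,0})-C\ \ge\ -R\,\|s(p,q)\|_1-C .
\]
As $n\to\infty$, the left side tends to $\Phi_k(H)$. Since $p$ and $q$ were arbitrary, \eqref{eq:s} finishes the proof.
\end{proof}

We can now prove the main result.

\begin{teo}\label{main}
For $k\in\cJ$, the function $D_{\N\subset\M}$ is the same for all $k$-inclusions; call it $D_k$. It is subadditive and positively homogeneous in $(\alpha,\beta)$, and $k\mapsto D_k(\alpha,\beta)$ is continuous on $\cJ$.

Write $\alpha\prec_k\beta$ if $D_k(\alpha,\beta)=0$. If $\N\subset\M$ is an extremal inclusion of II$_1$ factors of index $k$, and $b\in\M^{sa}$, then
\begin{equation}\label{eq:main}
\overline{E_\N(\U_\M(b))}^{\sot}=\{a\in\N^{sa}:\ \lambda_a\prec_k\lambda_b\}.
\end{equation}
\end{teo}

\begin{proof}
The last assertion follows from the first and Lemma \ref{dist}(3). The estimate in Lemma \ref{dist}(1) is uniform over all inclusions. So we may assume that $\alpha$ and $\beta$ are $r$-step scales.

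Let $n\ge1$, $\eta=n^{-1/2}$ and $\phi(t)=t/\max(|t|,\eta)$. Then $|\phi|\le1$ and $t\phi(t)\ge|t|-\eta$. Starting from flags $(p^0,q^0)=(p,q)$, define for $0\le i<n$
\[
s_i=s(p^i,q^i),\qquad g_i=e^{-\eta\phi(s_i)/2},\qquad p^{i+1}_j=[g_ip^i_j],\qquad q^{i+1}_j=[g_iq^i_j].
\]
As $g_i\in\N$ is invertible, $p^{i+1}$ and $q^{i+1}$ are again $r$-flags in $\N$ and $\M$. All these elements are $E$-functions of $(p,q)$. So is
\[
H=(g_{n-1}\cdots g_0)^*(g_{n-1}\cdots g_0),
\]
which takes values in $\N$ and satisfies $e^{-\sqrt n}\le H\le e^{\sqrt n}$. By Lemma \ref{det}(1) and \eqref{eq:taylor},
\[
\Phi_{p,q}(H)=\sum_{i<n}\Phi_{p^i,q^i}(g_i^2)
\le\sum_{i<n}\big(-\eta\,\tau(s_i\phi(s_i))+K\eta^2\big)
\le-\eta\sum_{i<n}\|s_i\|_1+K+1 .
\]
Put $\sigma_n(k)=\frac1n\sum_{i<n}\langle\,|s_i|\,\rangle_k$. By Lemma \ref{free}, this is a continuous function of $k$ that does not refer to any particular inclusion. Evaluating the last inequality at a pair of flags rotated as in that lemma, we get
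\begin{equation}\label{eq:upper}
\Phi_k(H)\le-\sqrt n\,\sigma_n(k)+K+1 .
\end{equation}

Now let $\N\subset\M$ be any $k$-inclusion. Each number $\langle|s_i|\rangle_k$ equals $\|s(p',q')\|_1$ for some $r$-flags $p'$ in $\N^\omega$ and $q'$ in $\M^\omega$. By Lemma \ref{dist}(2), it is at least $D_{\N\subset\M}(\alpha,\beta)$. In the other direction we combine \eqref{eq:upper} with Proposition \ref{lower}, for $R=\sqrt n$. Altogether,
\begin{equation}\label{eq:limit}
D_{\N\subset\M}(\alpha,\beta)\ \le\ \sigma_n(k)\ \le\ D_{\N\subset\M}(\alpha,\beta)+\frac{C+K+1}{\sqrt n}.
\end{equation}
The constants $C$ and $K$ depend only on the step scales $\alpha$ and $\beta$. Hence $D_{\N\subset\M}(\alpha,\beta)=\lim_n\sigma_n(k)$ depends only on $k$. The convergence is uniform in $k$, so the limit is continuous.

Homogeneity is clear. For subadditivity, let $(\alpha,\beta)=(\alpha',\beta')+(\alpha'',\beta'')$ with $r$-step summands. The Kempf-Ness function of $(\alpha,\beta)$ is the sum of those of the two summands. Applying Proposition \ref{lower} to each of them, with the same $H$, gives
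\[
\Phi_k(H)\ge-\sqrt n\,\big(D_k(\alpha',\beta')+D_k(\alpha'',\beta'')\big)-C.
\]
Compare this with \eqref{eq:upper} and let $n\to\infty$.
\end{proof}

\begin{cor}\label{rules}
Let $k,l\in\cJ$.
\begin{enumerate}
\item The pairs $(\alpha,\beta)$ with $\alpha\prec_k\beta$ form a convex cone, closed among pairs of scales for $\|\cdot\|_1$.
\item $\alpha\prec_{kl}\beta$ if and only if $\alpha\prec_k\gamma\prec_l\beta$ for some scale $\gamma$.
\item $\alpha\prec\beta$ if and only if $D_k(\alpha,\beta)\to0$ as $k\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Theorem \ref{main} and Lemma \ref{dist}(1).

(2) Take irreducible subfactors $\N\subset\M$ and $\widetilde\N\subset\widetilde\M$ of indices $k$ and $l$. The two steps of
\[
\N\bar\otimes\widetilde\N\subset\M\bar\otimes\widetilde\N\subset\M\bar\otimes\widetilde\M
\]
and their composite are irreducible, of indices $k$, $l$ and $kl$. Pass to the ultrapowers, where the infima are attained. A solution for the composite gives $\gamma$ as the scale of the intermediate expectation. Conversely, solutions for the two steps can be matched by a unitary of the middle algebra.

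(3) We always have $E(b)\prec b$, and majorization is preserved under $\|\cdot\|_1$-limits \cite{AM}. This gives one implication. Suppose now that $\alpha\prec\beta$, and take $a,b\in\cR$ with these scales. Then $a$ lies in the closed convex hull of $\U_\cR(b)$ \cite{HN}.So, given $\epsilon>0$, there is an average of some number $n$ of unitary conjugates of $b$ within $\epsilon$ of $a$. The diagonal inclusion $\cR\subset\cR^{\oplus n}$ is the $n$-inclusion of Proposition \ref{graphinc} for the star with $n$ edges. Hence $D_n(\alpha,\beta)\le\epsilon$. Tensoring as in (2) shows that $D_{nl}\le D_n$ for all $l\in\cJ$. Thus $D_k(\alpha,\beta)\le\epsilon$ for all $k\ge4n$.
\end{proof}

\section{The relation $\prec_k$ and the Horn inequalities}

By Theorem \ref{main}, we may compute $\prec_k$ in whichever $k$-inclusion is most convenient. The relation is unchanged when the same constant is added to $\alpha$ and $\beta$, so it is enough to treat nonnegative scales. We extend these by zero to $[1,\infty)$.

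\begin{teo}\label{graph}
Let $\Gamma$ be a finite connected bipartite graph with $\|\Gamma\|^2=k$ and with weights as in \eqref{eq:PF}. For nonnegative scales $\alpha$ and $\beta$, we have $\alpha\prec_k\beta$ if and only if there are nonnegative scales $\xi_f$, one for each edge, such that:
\begin{enumerate}
\item for each $v\in V$, the scale $k\,m_v\,\alpha$ is a Horn sum of the $\xi_f$, $f\ni v$;
\item for each $w\in W$, the scale $m_w\,\beta$ is a Horn sum of the scales $t\mapsto\xi_f(m_wt/m_{v(f)})$, $f\ni w$.
\end{enumerate}
\end{teo}

\begin{proof}
We work in the ultrapower of the inclusion of Proposition \ref{graphinc}, whose summands are copies of $\cR^\omega$. By Theorem \ref{main} and Lemma \ref{dist}(2), $\alpha\prec_k\beta$ means that $E(b)=a$ for some homogeneous $a$ and $b$ with scales $\alpha$ and $\beta$.

Given such a pair, let $\xi_f$ be the scale of $m_{w(f)}z_fbz_f$ in $\N_{v(f)}^\omega$. Then (1) follows from \eqref{eq:Egraph} and Theorem \ref{BL}. In $\M_w^\omega$ we have
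\[
m_wb_w=\sum_{f\ni w}m_w\,b_w^{1/2}z_fb_w^{1/2}.
\]
The term indexed by $f$ has the same distribution in $\M_w^\omega$ as $m_wz_fb_wz_f$. Its scale is therefore $\xi_f(m_wt/m_{v(f)})$, and (2) follows.

Conversely, assume (1) and (2). By (1), there are $x_f\in\N_{v(f)}^\omega$ with scales $\xi_f$ such that $a_v=(km_v)^{-1}\sum_{f\ni v}x_f$ has scale $\alpha$ for each $v$.

Fix $w$. By (2), there are positive $y_f\in\M_w^\omega$, $f\ni w$, with scales $\xi_f(m_wt/m_{v(f)})$, whose sum has scale $m_w\beta$. The support of $y_f$ has trace at most that of $z_f$. So there is a partial isometry $u_f$ with $u_fu_f^*=z_f$ and $u_f^*u_fy_f=y_f$. The element $u_fy_fu_f^*$ of $z_f\M^\omega z_f$ has scale $\xi_f$. After multiplying $u_f$ on the left by a unitary of that corner, we may assume that it equals $x_f$.

Put $c=\sum_{f\ni w}u_fy_f^{1/2}$ and $b_w=m_w^{-1}cc^*$. Since $c^*c=\sum_fy_f$, the scale of $b_w$ is $\beta$. Moreover $m_wz_fb_wz_f=x_f$. By \eqref{eq:Egraph}, the elements $a=(a_v)$ and $b=(b_w)$ satisfy $E(b)=a$.
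\end{proof}

\begin{cor}\label{integer}
Let $\N\subset\M$ be an extremal inclusion of II$_1$ factors of integer index $k$, and let $a\in\N^{sa}$, $b\in\M^{sa}$. Then $a\in\overline{E_\N(\U_\M(b))}^{\sot}$ if and only if $k\lambda_a$ is a Horn sum of $k$ copies of $\lambda_b$.
\end{cor}

\begin{proof}
After a translation, $a,b\ge0$. Take for $\Gamma$ the star with $k$ edges and center in $V$. All weights can be taken equal to $1$, and condition (2) says that $\xi_f=\lambda_b$.
\end{proof}

\begin{exa}
The indices $4\cos^2(\pi/n)$ are the squared norms of the paths $A_{n-1}$. The first one that is not an integer is $k=\varphi^2$, where $\varphi$ is the golden ratio. The weights along $A_4$ are proportional to $1,\varphi^2,\varphi,\varphi$, and the two end vertices determine the scales on their edges. Thus, for $\alpha,\beta\ge0$, we have $\alpha\prec_{\varphi^2}\beta$ if and only if there is a scale $\xi\ge0$ such that
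\begin{itemize}
\item $\varphi\alpha$ is a Horn sum of $\xi$ and $\varphi^{-1}\beta$, and
\item $\beta$ is a Horn sum of $\alpha(\varphi^2t)$ and $\xi(\varphi t)$.
\end{itemize}
\end{exa}

By Shearer's theorem \cite{She}, every $k\ge2+\sqrt5$ is a limit of squared norms of finite trees. For these indices, $\prec_k$ is therefore a limit of the relations in Theorem \ref{graph}:

\begin{cor}
Suppose that $k_n\to k$ in $\cJ$. Then $\alpha\prec_k\beta$ if and only if there are scales $\alpha_n\prec_{k_n}\beta$ with $\|\alpha_n-\alpha\|_1\to0$.
\end{cor}

\begin{proof}
If such $\alpha_n$ exist, then $D_{k_n}(\alpha,\beta)\to0$ by Lemma \ref{dist}(1), so $D_k(\alpha,\beta)=0$ by continuity. Conversely, if $D_k(\alpha,\beta)=0$ then $D_{k_n}(\alpha,\beta)\to0$. Take an irreducible subfactor of index $k_n$, and let $\alpha_n=\lambda_{E(b_n)}$ for a pair $(a_n,b_n)$ that attains the infimum up to $1/n$.
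\end{proof}

Extremality cannot be omitted from Theorem \ref{main}.

\begin{exa}
Let $z\in\M=\cR$ be a projection of trace $t<1/2$, where $t(1-t)=1/5$. Choose an isomorphism $\theta:z\M z\to(1-z)\M(1-z)$. The subfactor $\N=\{x+\theta(x):x\in z\M z\}$ has index $1/t+1/(1-t)=5$ \cite{Jon}.

Suppose that a selfadjoint unitary $b\in\M^\omega$ had $E(b)=0$, that is,
\[
t\,\theta(zbz)+(1-t)(1-z)b(1-z)=0.
\]
Then $\|(1-z)b(1-z)\|<1$. So $(1-z)bzb(1-z)$ is invertible in the corner of $1-z$, which is impossible because $\tau(z)<\tau(1-z)$. Hence $D_{\N\subset\M}(0,\beta)>0$ for the scale $\beta$ of a selfadjoint unitary of trace zero.

On the other hand, the five reflections of a regular pentagon are $2\times2$ selfadjoint unitaries of trace zero, and their sum is zero. By Corollary \ref{integer}, $0\prec_5\beta$.
\end{exa}

Like \eqref{eq:AM}, the identity \eqref{eq:main} describes a closure. In the ultrapower no closure is needed: by Lemma \ref{dist}(2),
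\[
E_{\N^\omega}(\U_{\M^\omega}(b))=\{a\in(\N^\omega)^{sa}:\ \lambda_a\prec_k\lambda_b\},\qquad b\in(\M^\omega)^{sa}.
\]
The counterpart of the Arveson-Kadison problem is whether $\alpha\prec_k\beta$ implies that $\lambda_b=\beta$ and $\lambda_{E(b)}=\alpha$ for some $b$ in $\M$ itself. The argument given here does not decide this, because the free unitary of Lemma \ref{free} is only available in $\M^\omega$.

\begin{thebibliography}{99}

\bibitem{AM} M. Argerami and P. Massey, \emph{A Schur-Horn theorem in II$_1$ factors}, Indiana Univ. Math. J. 56 (2007), 2051--2059.

\bibitem{Arv} W. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. 89 (1967), 578--642.

\bibitem{AK} W. Arveson and R. V. Kadison, \emph{Diagonals of self-adjoint operators}, Contemp. Math. 414 (2006), 247--263.

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li and D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. 258 (2010), 1579--1627.

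\bibitem{BL} H. Bercovici and W. S. Li, \emph{Eigenvalue inequalities in an embeddable factor}, Proc. Amer. Math. Soc. 134 (2006), 75--80.

\bibitem{BC} D. Bisch and J. C\'aceres, \emph{The Carpenter property for subfactors of uniform infinite index}, arXiv:2611.02006.

\bibitem{DH} S. Daftuar and P. Hayden, \emph{Quantum state transformations and the Schubert calculus}, Ann. Physics 315 (2005), 80--122.

\bibitem{Fra} C. Franks, \emph{Operator scaling with specified marginals}, Proc. 50th ACM Symposium on Theory of Computing (2018), 190--203.

\bibitem{FK} B. Fuglede and R. V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. 55 (1952), 520--530.

\bibitem{Ful} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000), 209--249.

\bibitem{GHJ} F. Goodman, P. de la Harpe and V. F. R. Jones, \emph{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer, 1989.

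\bibitem{GJS} A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, \emph{Random matrices, free probability, planar algebras and subfactors}, Clay Math. Proc. 11 (2010), 201--239.

\bibitem{Gur} L. Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. 69 (2004), 448--484.

\bibitem{HN} F. Hiai and Y. Nakamura, \emph{Closed convex hulls of unitary orbits in von Neumann algebras}, Trans. Amer. Math. Soc. 323 (1991), 1--38.

\bibitem{Horn} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. 76 (1954), 620--630.

\bibitem{Jon} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem{Kam} E. Kamei, \emph{Majorization in finite factors}, Math. Japon. 28 (1983), 495--499.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

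\bibitem{Kis} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem{Kly} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998), 419--445.

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor products I}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{MR} P. Massey and M. Ravichandran, \emph{Multivariable Schur-Horn theorems}, Proc. London Math. Soc. 112 (2016), 206--234.

\bibitem{Petz} D. Petz, \emph{Spectral scale of self-adjoint operators and trace inequalities}, J. Math. Anal. Appl. 109 (1985), 74--82.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 57--106.

\bibitem{Po83} S. Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}, J. Operator Theory 9 (1983), 253--268.

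\bibitem{Po89} S. Popa, \emph{Relative dimension, towers of projections and commuting squares of subfactors}, Pacific J. Math. 137 (1989), 181--207.

\bibitem{Po93} S. Popa, \emph{Markov traces on universal Jones algebras and subfactors of finite index}, Invent. Math. 111 (1993), 375--405.

\bibitem{Po14} S. Popa, \emph{Independence properties in subalgebras of ultraproduct II$_1$ factors}, J. Funct. Anal. 266 (2014), 5818--5846.

\bibitem{Rav} M. Ravichandran, \emph{The Schur-Horn theorem in von Neumann algebras}, arXiv:1209.0909.

\bibitem{Schur} I. Schur, \emph{\"Uber eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie}, Sitzungsber. Berl. Math. Ges. 22 (1923), 9--20.

\bibitem{She} J. B. Shearer, \emph{On the distribution of the maximum eigenvalue of graphs}, Linear Algebra Appl. 114/115 (1989), 17--20.

\bibitem{VDN} D. Voiculescu, K. Dykema and A. Nica, \emph{Free random variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

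\end{thebibliography}

\end{document}
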